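# Two simplices and an affine dependence: a short proof that the Heisenberg group has equilateral dimension 2n+2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Cai and Yu proved that the largest equilateral set in the Heisenberg group $\mathfrak H^n=\mathbb C^n\times\mathbb R$ with the Korányi metric has $2n+2$ points. We give a one-page proof from the distance formula alone. For the upper bound, we show that every equilateral set is affinely independent in $\mathbb R^{2n+1}$. For the lower bound, we place two copies of a regular simplex at different heights, one of them multiplied by a unit complex number.

## 1. Introduction

For $z,w\in\mathbb C^n$ let $\langle z,w\rangle=\sum_{\alpha=1}^n z_\alpha\overline{w_\alpha}$ and $|z|^2=\langle z,z\rangle$. The Korányi (or Cygan) distance between points $p=(z,t)$ and $q=(w,s)$ of $\mathfrak H^n=\mathbb C^n\times\mathbb R$ is given by

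$$
d(p,q)^4=|z-w|^4+\bigl(t-s+2\operatorname{Im}\langle z,w\rangle\bigr)^2 .
$$

Writing $\langle z,w\rangle=x+iy$ with $x,y$ real, this reads

$$
d(p,q)^4=\bigl(|z|^2+|w|^2-2x\bigr)^2+(t-s+2y)^2. \tag{1}
$$

A set is *equilateral* if all distances between its distinct points are equal.

**Theorem** (Jiang–Cai–Yu [3]). *For every $n\ge1$, the maximum cardinality of an equilateral subset of $(\mathfrak H^n,d)$ is $2n+2$.*

**Previous work.** Chousionis and Tyson [1] observed that $\mathfrak H^1$ contains four equidistant points and asked whether it contains five. Kim and Platis [4] showed that it does not, by a case analysis leading to a polynomial equation of degree six. The proof in [3] is, to my knowledge, the only previous one for general $n$. It proceeds as follows.

- For the upper bound, the points and an added point at infinity are lifted to null vectors in $V=\mathbb C^{n+1,1}$. The inertia of a Gram matrix is then compared with that of an indefinite Hermitian form on $V\otimes\overline V$.
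- For the lower bound, three layers are built. They consist of two points on the vertical axis, $n$ vectors forming an explicit Cholesky factor of a matrix $G$, and $n$ vectors obtained from a solution of the matrix equation $B^*G^{-1}B=G$. The case $n=1$ is treated separately.

**What is new.** We give a shorter and more elementary proof of each half.

- Proposition 1 shows that equilateral sets are affinely independent in the ordinary sense. This is a stronger statement than the upper bound. It follows by expanding (1), with no lifts, point at infinity, tensor products or inertia.
- Proposition 2 gives one construction for all $n\ge1$. Its parameters are read off from an equilateral triangle in the plane, and all distances are checked in two lines. There is no matrix to factor or invert.

The two propositions together prove the Theorem. Their proofs use no result from the references.

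## 2. The upper bound

**Proposition 1.** *Every equilateral subset of $\mathfrak H^n$ is affinely independent in the real vector space $\mathbb C^n\times\mathbb R\cong\mathbb R^{2n+1}$. In particular, it has at most $2n+2$ points.*

*Proof.* Exchanging $p$ and $q$ fixes $x$ and changes the sign of $y$. Expanding the two squares in (1) therefore gives

$$
d(p,q)^4=2|z|^2|w|^2+4|\langle z,w\rangle|^2+L_p(q)+L_q(p), \tag{2}
$$

where

$$
L_p(q)=|z|^4+t^2-ts-4|z|^2x+4ty .
$$

For fixed $p$, the numbers $s,x,y$ are real-linear functions of $q$, so $L_p$ is an affine function.

Let $p_j=(z_j,t_j)$, $1\le j\le m$, be points at mutual distance $\ell>0$. Suppose that real numbers $c_j$ satisfy

$$
\sum_j c_j=0,\qquad \sum_j c_jp_j=0 .
$$

We show that all $c_j$ vanish by computing $S=\sum_{j,k}c_jc_k\,d(p_j,p_k)^4$ in two ways. Since the points are equidistant and $\sum_jc_j=0$,

$$
S=\ell^4\sum_{j\ne k}c_jc_k=-\ell^4\sum_jc_j^2 .
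$$

On the other hand, $\sum_kc_kL(p_k)=0$ for every affine function $L$, so the last two terms of (2) contribute nothing to $S$. Since $|\langle z,w\rangle|^2=\sum_{\alpha,\beta}(z_\alpha\overline{z_\beta})(\overline{w_\alpha}w_\beta)$, the first two terms give

$$
S=2\Bigl(\sum_jc_j|z_j|^2\Bigr)^2+4\sum_{\alpha,\beta=1}^n\Bigl|\sum_jc_j\,z_{j\alpha}\overline{z_{j\beta}}\Bigr|^2\ \ge\ 0,
$$

where $z_{j\alpha}$ is the $\alpha$-th coordinate of $z_j$. Hence $\sum_jc_j^2\le0$, and every $c_j$ is zero. ∎

## 3. The lower bound

**Proposition 2.** *For every $n\ge1$, the group $\mathfrak H^n$ contains an equilateral set of $2n+2$ points.*

*Proof.* When $|z|^2=|w|^2=n$, formula (1) becomes

$$
d\bigl((z,t),(w,s)\bigr)^2=2\,\Bigl|\,n+i\,\frac{s-t}{2}-\langle z,w\rangle\Bigr|. \tag{3}
$$

Let $v_0,\dots,v_n\in\mathbb R^n\subset\mathbb C^n$ be the vertices of a regular simplex centred at $0$ with circumradius $\sqrt n$. Their mutual inner products are equal and $\sum_k v_k=0$, so

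$$
\langle v_j,v_j\rangle=n,\qquad \langle v_j,v_k\rangle=-1\quad(j\ne k).
$$

Choose $\zeta\in\mathbb C$ forming an equilateral triangle with these two values $n$ and $-1$:

$$
|\zeta-n|=|\zeta+1|=n+1 .
$$

By the triangle inequality, $|\zeta|\ge n$. We can therefore rotate $\zeta$ about $0$ until its real part is $n$. That is, $\lambda\zeta=n+ih$ for some $h\in\mathbb R$ and some $\lambda\in\mathbb C$ with $|\lambda|=1$. Put

$$
P_j=(\lambda v_j,\,-h),\qquad Q_j=(v_j,\,h)\qquad(0\le j\le n).
$$

By (3), for $j\ne k$,

$$
d(P_j,P_k)^2=d(Q_j,Q_k)^2=2\,\bigl|n-\langle v_j,v_k\rangle\bigr|=2(n+1),
$$

and for all $j,k$, equal or not,

$$
d(P_j,Q_k)^2=2\,\bigl|n+ih-\lambda\langle v_j,v_k\rangle\bigr|=2\,\bigl|\zeta-\langle v_j,v_k\rangle\bigr|=2(n+1).
$$

Thus the $2n+2$ points $P_0,\dots,P_n,Q_0,\dots,Q_n$ are distinct and form an equilateral set. ∎

This completes the proof of the Theorem.

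## 4. Remarks

**Explicit parameters.** The proof does not need the values of $\zeta$, $h$ and $\lambda$. One valid choice is

$$
\zeta=\frac{n-1+i\sqrt3\,(n+1)}{2},\qquad h=\sqrt{n+1},\qquad \lambda=\frac{n+ih}{\zeta}.
$$

Here $|\lambda|=1$ because $|\zeta|^2=n^2+n+1=n^2+h^2$.

**Sources of the method.** Testing a power of a distance against weights of sum zero is a classical device, used notably by Schoenberg [5]. Affine dependences and vanishing moments have been applied to equilateral sets in $\ell_4^n$ by Swanepoel [6], who adapted an argument of Bárány, and in $\ell_p^n$ by Ge, Xu and Zhou [2].

The negativity of the quadratic form $S$ on nonzero weights of sum zero also underlies the upper bound in [3]. The additional observation here is that, by (2), $S$ is a sum of squares whenever the weights form an affine dependence. This observation replaces the construction of the form on $V\otimes\overline V$ and the computation of its signature.

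## References

[1] V. Chousionis and J. T. Tyson, *Marstrand's density theorem in the Heisenberg group*, Bull. London Math. Soc. 47 (2015); arXiv:1407.6636.

[2] H.-J. Ge, Z. Xu and Y. Zhou, *Kusner's conjecture: Exact values and linear bounds*, arXiv:2606.03987 (2026).

[3] C. Jiang, F. Cai and M. Yu, *Equilateral dimension of the Heisenberg group $\mathfrak H^n$*, arXiv:2609.06435 (2026).

[4] J. Kim and I. D. Platis, *Equilateral dimension of the Heisenberg group*, arXiv:2111.14476 (2021).

[5] I. J. Schoenberg, *Metric spaces and positive definite functions*, Trans. Amer. Math. Soc. 44 (1938), 522–536.

[6] K. J. Swanepoel, *Equilateral sets and a Schütte theorem for the 4-norm*, Canad. Math. Bull. 57 (2014); arXiv:1304.7033.
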